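\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Sums of square roots beyond the Qian--Wang bound]{Sums of square roots beyond the Qian--Wang bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(n,k)$ be the least positive difference between two sums of $k$ square roots of positive integers up to $n$. For each fixed $k\geq 2$ we prove that
\[
r(n,k)=O(n^{-2k+1/2}).
\]
This improves the bound $O(n^{-2k+3/2})$ of Qian and Wang (2006) and reaches the exponent predicted by counting. More generally, for any $K$ signs with at least two of each kind, we construct non-zero signed sums of $K$ square roots of size $O(n^{-K+1/2})$. They form a Zariski dense family, and for such families Vojta's conjecture predicts that the exponent is optimal. Modulo one the counting prediction is beaten: for each $k\geq 3$, a signed sum of $k$ square roots can miss an integer by $O(n^{-k-1/2})$. The proofs rest on quadrature rules with rational nodes, which we obtain from elliptic curves.
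\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $r(n,k)$ denote the least positive value of
\[
\left|\sum_{j=1}^{k}\sqrt{u_j}-\sum_{j=1}^{k}\sqrt{v_j}\right|,
\]
where $u_j,v_j\in\{1,\ldots,n\}$. This quantity governs the precision needed to compare the lengths of two polygonal paths. O'Rourke \cite{ORourke} asked for its size in 1981, and the question is Problem 33 of the Open Problems Project \cite{TOPP}. The known lower bounds come from taking norms, and their exponent is exponential in $k$, see \cite{BFMS}. The best known upper bound for general fixed $k$ is
\[
r(n,k)=O(n^{-2k+3/2}),
\]
which Qian and Wang \cite{QW} obtained from finite differences of the square root. For $K$ terms, of which $s$ have a plus sign, Dubickas \cite{Dub} obtained the exponent $\min(2s,K-1,2K-2s)-1/2$.

There are about $n^K$ such sums, and they fill an interval of length about $n^{1/2}$. Counting therefore suggests that the smallest non-zero one has size about $n^{-K+1/2}$. Our main result attains this order.

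\begin{thm}\label{main1}
Let $K\geq 4$ and $2\leq s\leq K-2$. There is a constant $C>0$ such that for all sufficiently large $n$ there are integers $1\leq a_1,\ldots,a_K\leq n$ with
\[
0<\left|\sum_{j=1}^{s}\sqrt{a_j}-\sum_{j=s+1}^{K}\sqrt{a_j}\right|\leq C n^{-K+1/2}.
\]
In particular, $r(n,k)=O(n^{-2k+1/2})$ for every $k\geq 2$.

Moreover, given a non-zero homogeneous real polynomial $G$ in $K$ variables, we may require that $G(a_1,\ldots,a_K)\neq 0$. The constant $C$ and the threshold for $n$ then also depend on $G$.
\end{thm}

The last assertion says that the solutions are Zariski dense in $\PP^{K-1}$, and in this form the exponent is expected to be final. Indeed, the vanishing of one of the sums $\sum\pm\sqrt{a_j}$ defines a hypersurface $\cH\subset\PP^{K-1}$. Suppose that $(a_1:\cdots:a_K)$ is near a fixed smooth point of $\cH$ with positive coordinates, and let $n=\max a_j$. Then the smallest of these sums is comparable to $n^{1/2}$ times the distance from $\cH$. Vojta's conjecture \cite[Conjecture 3.4.3]{Vojta}, applied on a resolution of $\cH$, bounds this distance below by a multiple of $n^{-K-\varepsilon}$ outside a proper Zariski closed set. Theorem \ref{main1} shows that this prediction is sharp (see Remark \ref{smooth}). None of our proofs uses the conjecture.

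We next work modulo one, writing $\|x\|$ for the distance from $x$ to the nearest integer. For sums of $k$ square roots with all signs positive, Steinerberger \cite{Stein} obtained non-zero distances $O(n^{-ck^{1/3}})$, and Iyer \cite{Iyer} improved this to $O(n^{-k/2})$. Korsky \cite{Korsky} conjectures the exponent $k-1/2$ and attains it for $k\leq 4$. When the signs are balanced, Dubickas \cite{Dub} attains $k-1/2$ for every $k$. If the sums were distributed at random, the truth would be about $n^{-k}$. For signed sums this model fails.

\begin{thm}\label{main2}
Let $k\geq 3$ and $s=\lceil k/2\rceil$. There is a constant $C>0$ such that for all sufficiently large $n$ there are integers $1\leq a_1,\ldots,a_k\leq n$ with
\[
0<\left\|\sum_{j=1}^{s}\sqrt{a_j}-\sum_{j=s+1}^{k}\sqrt{a_j}\right\|\leq C n^{-k-1/2}.
\]
\end{thm}

Applied with $2k$ terms, Theorem \ref{main2} shows that for $k\geq2$ the smallest non-zero gap in the set $\sqrt{b_1}+\cdots+\sqrt{b_k}\bmod 1$, where $b_j\leq n$, is $O(n^{-2k-1/2})$. The bound noted in \cite{Iyer} is $O(n^{-2k+3/2})$.

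Our last result shows that special families can also beat the exponent of Theorem \ref{main1}.

\begin{thm}\label{main3}
There is a constant $C>0$ such that for all sufficiently large $n$ there are integers $1\leq a_1,\ldots,a_5\leq n$ with
\[
0<\left|\sqrt{a_1}+\sqrt{a_2}-\sqrt{a_3}-\sqrt{a_4}-\sqrt{a_5}\right|\leq Cn^{-11/2}.
\]
\end{thm}

These results concern the upper bound in Problem 33. We prove no new lower bound, and we do not treat sums in which all signs, or all but one, agree (except for $k=3$ in Theorem \ref{main2}).

A non-trivial combination $\sum_{j\leq K}w_j\sqrt{Y-t_j}$ cannot be smaller than a constant times $Y^{-K+3/2}$ as $Y\to\infty$, because Vandermonde determinants do not vanish. So the finite difference method cannot be improved by a better choice of the $t_j$ and $w_j$. We instead approximate a nested radical $\Phi(Y)$, which splits into two square roots of rationals when $Y$ comes from a Pell equation. This is a quadrature problem, and we need a rule with $d$ \emph{rational} nodes that is exact to degree $d+1$. That is two degrees more than interpolation gives. The nodes must satisfy two multilinear equations, and when all but three nodes are fixed these define a curve of genus one. We use these curves to propagate a single rational solution to every $d$.

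Several ingredients have precedents. The pair $\sqrt{(M+1)^2+c}+\sqrt{(M-1)^2+c}$ occurs in an identity of Marshall reported in \cite{Stein} and in the examples of \cite{Korsky}, and the radical used in Section \ref{sec2} is of this kind. Quadrature with rational nodes goes back to Hausdorff, see Sawa and Uchida \cite{SU}. Spreading rational points along elliptic fibrations, with a uniform bound on torsion to control the exceptions, is a known technique, see \cite{BT,LMvL}.

\section{Notation}
\begin{itemize}
\item The constants implied by $O$ and $\asymp$ may depend on all fixed parameters, but not on $n$, $Y$ or the index $m$ of a solution of a Pell equation.
\item We regard a polynomial of degree at most $d$ in $t$ as a binary form of degree $d$, so that it has $d$ roots in $\PP^1$. For $\tau\in\PP^1$ we let $\ell_\tau$ be a linear form with root $\tau$. It is normalised as $t-\tau$ for finite $\tau$, and as $1-t/\tau$ near $\tau=\infty$.
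\item Let $L$ be a linear functional on polynomials, real on real polynomials. We put
\[
\Lambda_d=\{P:\ \deg P\leq d,\ L(P)=L(tP)=0\}.
\]
\item A \emph{rule} consists of distinct real nodes $t_1,\ldots,t_d$ and real weights $w_1,\ldots,w_d$. It is \emph{exact to degree} $N$ for $L$ if $L(f)=\sum_j w_jf(t_j)$ whenever $\deg f\leq N$. Its \emph{node polynomial} is $P=\prod_j(t-t_j)$.
\item Unless the Zariski topology is mentioned, topological terms refer to the Euclidean topology.
\end{itemize}

\section{Proof of Theorem \ref{main1}}

\subsection{From quadrature rules to square roots}
We begin with a classical fact.

\begin{lem}\label{rule}
Let $t_1,\ldots,t_d$ be distinct real numbers and let $P=\prod_j(t-t_j)$. They are the nodes of a rule exact to degree $d+1$ if and only if $P\in\Lambda_d$. In this case
\[
w_j=\frac{L\big(P/(t-t_j)\big)}{P'(t_j)},\qquad L(t^{d+2})-\sum_{j=1}^d w_jt_j^{d+2}=L(t^2P).
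\]
\end{lem}

\begin{proof}
By Lagrange interpolation, the displayed weights are the only ones that are exact to degree $d-1$. Write $f=gP+f_0$ with $\deg f_0<d$. Then $L(f)-\sum_j w_jf(t_j)=L(gP)$, and all the assertions follow.
\end{proof}

Let $|b|<1$ and $0<\kappa\leq 1/2$. For large $Y$ put
\[
\Phi(Y)=\sqrt{(1-\kappa)Y+b+\kappa\sqrt{Y^2-e}},\qquad\text{where}\quad e=\frac{1-b^2}{2\kappa}.
\]
From now on $L$ is the functional defined by the convergent expansion
\begin{equation}\label{defL}
\Phi(Y)=\sum_{i\geq 0}(-1)^i\binom{1/2}{i}L(t^i)\,Y^{1/2-i}.
\end{equation}
Each $L(t^i)$ lies in $\Q[b,\kappa,\kappa^{-1}]$. The function $\sqrt{Y-t_j}$ has the expansion \eqref{defL} with $t_j^i$ in place of $L(t^i)$. Hence a rule as in Lemma \ref{rule} satisfies
\begin{equation}\label{error}
\Phi(Y)-\sum_{j=1}^d w_j\sqrt{Y-t_j}=(-1)^d\binom{1/2}{d+2}\frac{L(t^2P)}{Y^{d+3/2}}+O(Y^{-d-5/2}).
\end{equation}

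\begin{lem}\label{low}
For $\deg f\leq 3$ we have
\[
L(f)=\frac{1+b}{2}f(-1)+\frac{1-b}{2}f(1).
\]
Furthermore, $L(t^2(t^2-1))=\frac45(1-b^2)(e-1)$.
\end{lem}

\begin{proof}
We have
\[
\Phi(Y)^2=Y+b-\frac{1-b^2}{4Y}-\frac{(1-b^2)e}{16Y^3}+O(Y^{-5}).
\]
The function $\Phi_0=\frac{1+b}{2}\sqrt{Y+1}+\frac{1-b}{2}\sqrt{Y-1}$ has square
\[
\Phi_0(Y)^2=\frac{1+b^2}{2}Y+b+\frac{1-b^2}{2}\sqrt{Y^2-1},
\]
which has the same expansion with $e$ replaced by $1$. Therefore
\[
\Phi(Y)-\Phi_0(Y)=-\frac{(1-b^2)(e-1)}{32}Y^{-7/2}+O(Y^{-9/2}).
\]
It remains to compare with \eqref{defL} and use $\binom{1/2}{4}=-5/128$.
\end{proof}

In particular $L(1)L(t^2)-L(t)^2=1-b^2\neq0$. So the two equations defining $\Lambda_d$ are independent for every $d\geq1$, and $\Lambda_2$ is spanned by $t^2-1$.

Now put $\Delta=1-2\kappa$, $\rho=(1+\sqrt\Delta)/2$ and
\begin{align*}
q(Y)&=\big((1-\kappa)Y+b\big)^2-\kappa^2(Y^2-e)\\
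&=\Delta Y^2+2b(1-\kappa)Y+b^2+\kappa(1-b^2)/2.
\end{align*}

\begin{lem}\label{pell}
If $Y$ is large and $W^2=q(Y)$, then the numbers
\[
U_\pm=\frac{(1-\kappa)Y+b\pm W}{2}
\]
are positive and $\Phi(Y)=\sqrt{U_+}+\sqrt{U_-}$.

Suppose further that $b,\kappa\in\Q$ and that $\Delta$ is not a rational square. Then $W^2=q(Y)$ has rational solutions $(Y_m,W_m)$ with bounded denominators such that $Y_m\asymp\epsilon^m$ for some $\epsilon>1$ and all large $m$. Along these solutions $U_+/Y\to\rho^2$ and $U_-/Y\to(1-\rho)^2$.
\end{lem}

\begin{proof}
The first assertion follows from $U_++U_-=(1-\kappa)Y+b$ and $4U_+U_-=\kappa^2(Y^2-e)$.

For the second, write $q(Y)=\Delta(Y+y)^2+\nu$ with $y,\nu\in\Q$. Direct substitution shows that
\[
(Y_*,W_*)=\left(\frac{1-b}{2},\frac{1+b}{2}\right)
\]
is a solution. Thus $\eta=W_*+(Y_*+y)\sqrt\Delta$ is a non-zero element of the real quadratic field $\Q(\sqrt\Delta)$ with norm $\nu$. Let $\epsilon>1$ be a unit of norm $1$ in this field, and define rationals $Y_m,W_m$ by
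\[
W_m+(Y_m+y)\sqrt\Delta=|\eta|\epsilon^m.
\]
They solve the equation and have bounded denominators. Also $Y_m\asymp\epsilon^m$ and $W_m/Y_m\to\sqrt\Delta$. Finally, $(1-\kappa\pm\sqrt\Delta)/2=((1\pm\sqrt\Delta)/2)^2$.
\end{proof}

In view of \eqref{error} and Lemma \ref{pell}, our task is to find members of $\Lambda_d$ with $d=K-2$ distinct rational roots, and to control the signs of the weights.

\subsection{Pencils of cubics}
Let $\Pi$ be a two-dimensional space of polynomials of degree at most $3$. The condition $\ell_{t_1}\ell_{t_2}\ell_{t_3}\in\Pi$ consists of two trilinear equations, which define a curve $C_\Pi\subset(\PP^1)^3$. It is a complete intersection of two ample divisors whose sum is anticanonical. So if $C_\Pi$ is smooth, it is connected and has genus one.

For $p\in C_\Pi$, let $p'$ be obtained by exchanging the first two coordinates. We call $(\Pi,p)$ \emph{good} if $C_\Pi$ is smooth and $2520(p'-p)\neq0$ in its Jacobian. This is a Zariski open condition on $(\Pi,p)$, since smoothness is open and so is the non-vanishing of a section of an abelian scheme.

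\begin{lem}\label{mazur}
If $(\Pi,p)$ is good and defined over $\Q$, then the rational points are dense in the connected component of $C_\Pi(\R)$ containing $p$.
\end{lem}

\begin{proof}
Take $p$ as the origin. By Mazur's theorem \cite{Mazur}, a rational torsion point on an elliptic curve over $\Q$ has order at most $10$ or equal to $12$, and these orders divide $2520$. Hence $p'$ has infinite order. The point $2p'$ lies in the identity component of $C_\Pi(\R)$, which is a circle, and so it generates a dense subgroup of that component.
\end{proof}

We call $(b,\kappa)$ \emph{admissible} if $b$ and $\kappa$ are rational, $e\neq1$, and the pair $(\Lambda_3,(-1,1,\infty))$ is good.

\begin{lem}\label{start}
The pair $(b,\kappa)=(1/2,1/2)$ is admissible. Consequently, so is every rational pair in our range outside a proper algebraic subset of the plane.
\end{lem}

\begin{proof}
Here $e=3/4$. By Lemma \ref{low}, the space $\Lambda_3$ is spanned by
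\[
t^2-1\qquad\text{and}\qquad t(t^2-1)+\tfrac15\left(t+\tfrac12\right).
\]
Its monic cubics are exactly those with values $-1/10$ at $-1$ and $3/10$ at $1$. In the coordinates $x_i=(1+t_i)/2$, the affine part of $C=C_{\Lambda_3}$ is therefore given by
\begin{equation}\label{curve}
x_1x_2x_3=\frac1{80},\qquad(1-x_1)(1-x_2)(1-x_3)=\frac3{80},
\end{equation}
and $p=(0,1,\infty)$, $p'=(1,0,\infty)$.

The two generators of $\Lambda_3$ have no common root in $\PP^1$. No member is a cube, since \eqref{curve} with $x_1=x_2=x_3=x$ would give
\[
|x|+|1-x|=(1+3^{1/3})/80^{1/3}<1.
\]
Now $C$ is the preimage of a line under the multiplication map $(\PP^1)^3\to\PP^3$. This map is \'etale where the three coordinates are distinct. Where exactly two of them coincide, say at $\tau$, the image of its differential is the plane of cubics vanishing at $\tau$. The line is transversal to this plane because $\tau$ is not a common root. Hence $C$ is smooth.

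Put
\[
\xi_1=80x_2(1-x_3),\qquad\xi_2=80x_3(1-x_1),\qquad\xi_3=80x_1(1-x_2).
\]
Then \eqref{curve} gives $\xi_1+\xi_2+\xi_3=76$ and $\xi_1\xi_2\xi_3=240$. (This is a curve of triples with given sum and product, as in \cite{Schinzel}.) It follows that
\[
u=-\xi_1\xi_2,\qquad v=\xi_1\xi_2^2+38u+120
\]
define a morphism $\psi$ from $C$ to the elliptic curve
\[
v^2=u^3+(38u+120)^2.
\]
At $p$ both $\xi_1$ and $\xi_2$ have poles, so $\psi(p)$ is the origin. Thus $\psi$ is a homomorphism when $p$ is taken as the origin of $C$. At $p'$ the equations \eqref{curve} give $\xi_1=-1$ and $\xi_2=-3$, so $\psi(p')=(-3,-3)$. The tangent at this point has slope $-161/2$, and hence $2\psi(p')$ has $u=20169/4$. By the Nagell--Lutz theorem \cite[Chapter II]{ST}, rational torsion points on this model have integer coordinates. So $\psi(p')$ has infinite order, and therefore so does $p'$.

The last assertion holds because goodness is Zariski open and $\Lambda_3$ depends algebraically on $(b,\kappa)$.
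\end{proof}

\subsection{Rational nodes}
In this subsection $(b,\kappa)$ is admissible. For $d\geq2$ put
\[
X_d=\{(t_1,\ldots,t_d)\in(\PP^1)^d:\ \text{the $t_j$ are distinct},\ \ell_{t_1}\cdots\ell_{t_d}\in\Lambda_d\}.
\]
Thus $X_2=\{(-1,1),(1,-1)\}$. If $x\in X_d$ has finite coordinates, then $(x,\infty)\in X_{d+1}$.

For $x=(t_1,\ldots,t_d)\in X_d$ and distinct indices $i,j,l$, let
\[
\Pi=\Big\{R:\ \deg R\leq3,\ R\prod_{h\neq i,j,l}\ell_{t_h}\in\Lambda_d\Big\}.
\]
We say that $x$ is \emph{good for} $(i,j,l)$ if $\dim\Pi=2$ and $(\Pi,(t_i,t_j,t_l))$ is good. This condition is Zariski open on $X_d$.

\begin{lem}\label{generic}
For $d\geq3$ the variety $X_d$ is smooth and irreducible of dimension $d-2$. Moreover:
\begin{enumerate}
\item[(a)] For $d\geq3$ and distinct $i,j,l$, the points that are good for $(i,j,l)$ form a dense open subset of $X_d(\R)$.
\item[(b)] For $d\geq2$ and distinct $i,j\leq d$, the points $x$ with finite coordinates for which $(x,\infty)$ is good for $(i,j,d+1)$ form a dense open subset of $X_d(\R)$.
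\end{enumerate}
\end{lem}

\begin{proof}
Let $d\geq3$. Multiplication makes $X_d$ an \'etale Galois cover, with group the symmetric group $S_d$, of the Zariski open set of squarefree forms in $\PP(\Lambda_d)\cong\PP^{d-2}$.

Choose any distinct $t_3,\ldots,t_d$ sufficiently close to $\infty$. Then $Q=\prod_{h\geq3}(1-t/t_h)$ is close to $1$. Hence the polynomials $R$ of degree at most $2$ with $QR\in\Lambda_d$ are the multiples of a polynomial close to $t^2-1$. Let $t_1$ and $t_2$ be its roots near $-1$ and $1$. We obtain a point $x\in X_d$. For each $l\geq3$, the pair attached to $x$ and $(1,2,l)$ is close to $(\Lambda_3,(-1,1,\infty))$, so it is good.

The corresponding curve $C_\Pi$ is irreducible. Its points whose coordinates are distinct, and differ from the $t_h$ with $h\neq1,2,l$, form a non-empty Zariski open subset. This subset is connected and invariant under permuting the three coordinates. So the connected component of $x$ in $X_d$ is preserved by the transpositions $(1\ 2)$ and $(1\ l)$ for every $l\geq3$. These generate $S_d$, which acts transitively on the components. Hence $X_d$ is connected, and being smooth it is irreducible.

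A proper Zariski closed subset of a smooth irreducible real variety meets its real points in a nowhere dense set. So for $d\geq3$ it suffices to find one point satisfying the condition in (a), and one satisfying the condition in (b). For (a), permute the coordinates of the point $x$ above. For (b), carry out the same construction in $X_{d+1}$ with $t_{d+1}=\infty$, and permute the first $d$ coordinates. When $d=2$, assertion (b) holds by admissibility.
\end{proof}

Let $\cD_d$ be the interior of the closure of $X_d(\Q)$ in $X_d(\R)$. It is invariant under $S_d$, and $\cD_2=X_2$. The next lemma is the heart of the proof.

\begin{lem}\label{dense}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] The set $\cD_d$ is a union of connected components of $X_d(\R)$.
\item[(b)] If $x\in\cD_d$ has finite coordinates, then $(x,\infty)\in\cD_{d+1}$. Moreover, $t_{d+1}$ is one of a system of local coordinates on $X_{d+1}(\R)$ at this point.
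\end{enumerate}
\end{lem}

\begin{proof}
The two equations defining $X_d$ have independent differentials at every point. So any $x\in X_d(\R)$ has a neighbourhood $B$ on which two of the coordinates, say $t_i$ and $t_j$, are functions of the others, and the others range over a box $\prod_{l\neq i,j}I_l$ of open arcs in $\PP^1(\R)$. We identify $B$ with this box.

Suppose that a rational point of $B$ is good for $(i,j,l)$. The segment of $B$ through it in the direction $l$ is a connected subset of the corresponding curve $C_\Pi(\R)$. By Lemma \ref{mazur} we conclude:
\begin{equation}\label{segment}
\text{this segment lies in the closure of }X_d(\Q).
\end{equation}

(a) We may assume that $d\geq3$. Suppose that $B$ meets $\cD_d$. Then the rational points are dense in a smaller open box $\prod_l I_l'$. Fix $l$. By Lemma \ref{generic}(a), the rational points that are good for $(i,j,l)$ are also dense in this box. By \eqref{segment}, the rational points are dense in the box obtained on replacing $I_l'$ by $I_l$. Doing this for each $l$ in turn gives $B\subseteq\cD_d$. Thus $\cD_d$ is closed as well as open.

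(b) Since $\ell_\infty=1$, the $2\times2$ Jacobian minor in $t_i,t_j$ is the same at $(x,\infty)$ as at $x$. So $(x,\infty)$ has a box neighbourhood $B\times I$ in $X_{d+1}(\R)$, where $I$ is the range of $t_{d+1}$. The slice $B\times\{\infty\}$ is a neighbourhood of $x$ in $X_d(\R)$, and we may assume that it lies in $\cD_d$. By Lemma \ref{generic}(b), the rational points that are good for $(i,j,d+1)$ are dense in this slice. Applying \eqref{segment} in $X_{d+1}$, we see that the rational points are dense in $B\times I$.
\end{proof}

\subsection{The signs of the weights}
We fix $d\geq2$ and choose the parameters so that the theory of Gaussian quadrature applies.

\begin{lem}\label{positive}
There is a non-empty open set $\cU$ of pairs $(b,\kappa)$, with $|b|<1$ and $0<\kappa<1/2$, on which $L(f^2)>0$ for every non-zero real polynomial $f$ of degree at most $d$.
\end{lem}

\begin{proof}
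The condition is open, so it suffices to verify it for $b=0$ and small $\kappa$. In this case
\[
\Phi(Y)=\sqrt Y\left(1+\kappa\big(\sqrt{1-eY^{-2}}-1\big)\right)^{1/2}.
\]
Put $\theta=t/\sqrt e$. Then $L(1)=1$ and $L$ vanishes on odd powers of $\theta$. For $i\geq1$ we have, as $\kappa\to0$,
\[
L(\theta^{2i})=\frac\kappa2\mu_i+O(\kappa^2),\qquad\text{where}\quad\mu_i=(-1)^i\binom{1/2}{i}\Big/\binom{1/2}{2i}.
\]
One computes $\mu_1=4$ and
\[
\frac{\mu_i}{\mu_{i+1}}=\frac{i^2-1/16}{i^2-1/4}=1+\frac3{16}\int_0^1x^{i-3/2}(1-x)\,dx.
\]
Hence $\mu_i$ tends to a limit $\mu_\infty>0$, and
\[
\mu_i=\mu_\infty\prod_{h\geq0}\left(1+\frac3{16}\int_0^1x^{i-1}x^{h-1/2}(1-x)\,dx\right).
\]
Expand this product. A finite product of moment sequences of positive measures on $[0,1]$ is again such a sequence, by multiplicative convolution. It follows that $\mu_i=\int x^{i-1}d\sigma(x)$ for a finite positive measure $\sigma$ on $[0,1]$ with infinite support.

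Now write $f=c+\kappa^{-1/2}\theta g(\theta)$ with $\deg g<d$. As $\kappa\to0$, the quadratic form $L(f^2)$ in $(c,g)$ tends to
\[
c^2+\frac14\int\left(g(\sqrt x)^2+g(-\sqrt x)^2\right)d\sigma(x).
\]
This form is positive definite, and so $L(f^2)$ is positive definite for small $\kappa$.
\end{proof}

For $(b,\kappa)\in\cU$, let $P_0,\ldots,P_d$ be the monic orthogonal polynomials of $L$. Then $P_2=t^2-1$, and $P_j\in\Lambda_j$ for $j\geq2$. We use the following standard facts \cite[Sections 3.3 and 3.4]{Szego}. The roots of $P_j$ are real and simple, and the same is true of $P_{j+1}+cP_j$ for every real $c$. The roots of $P_j$ are the nodes of the Gaussian rule, which has positive weights and is exact to degree $2j-1$.

\begin{lem}\label{signs}
Let $(b,\kappa)\in\cU$ be admissible and let $h$ be an integer with $d/2+1\leq h\leq d$. Then $\cD_d$ contains a point with finite coordinates whose rule has $h$ positive and $d-h$ negative weights.
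\end{lem}

\begin{proof}
We say that a form lies in $\cD_j$ if the tuple of its roots does. We have $P_2\in\cD_2$. Suppose that $P_j\in\cD_j$, where $2\leq j<d$. By Lemma \ref{dense}(b), the polynomial $P_j$, viewed as a form of degree $j+1$, lies in $\cD_{j+1}$. The forms
\[
(1-\lambda)P_j+\lambda P_{j+1},\qquad0\leq\lambda\leq1,
\]
belong to $\Lambda_{j+1}$ and have $j+1$ distinct roots in $\PP^1(\R)$. They give a path in $X_{j+1}(\R)$, so $P_{j+1}\in\cD_{j+1}$ by Lemma \ref{dense}(a). In particular $P_h\in\cD_h$.

Choose $T_1<\cdots<T_{d-h}$, all larger than the roots of $P_h$. Since $d-h\leq h-2$, orthogonality gives $L(P_hQ)=L(tP_hQ)=0$ for every $Q$ of degree at most $d-h$. We may therefore add a node at $\infty$ by Lemma \ref{dense}(b), and slide it down to $T_1$ by Lemma \ref{dense}(a). Repeating this for $T_2,\ldots,T_{d-h}$ gives
\[
P_h\prod_{i=1}^{d-h}(t-T_i)\in\cD_d.
\]

For small $\delta>0$, take the Gaussian rule with $h$ nodes for the functional $f\mapsto L(f)+\delta\sum_if(T_i)$. Adjoin the nodes $T_i$, each with weight $-\delta$. The result is a rule for $L$ with $d$ nodes and the required signs, and it is exact to degree $2h-1\geq d+1$. By Lemma \ref{rule} its nodes form a point of $X_d(\R)$. As $\delta\to0$, this point tends to the point of the open set $\cD_d$ found above.
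\end{proof}

\subsection{Avoiding a hypersurface}
Put
\[
\Sigma(z)=z_1+z_2-z_3-\cdots-z_{d+2}.
\]

\begin{lem}\label{avoid}
Let $H\in\R[z_1,\ldots,z_{d+2}]$ be homogeneous, symmetric in the last $d$ variables, and not divisible by $\Sigma$. Then there is an admissible pair $(b,\kappa)\in\cU$, with $1-2\kappa$ not a rational square, such that
\begin{equation}\label{Hnonzero}
H(\rho,1-\rho,w_1,\ldots,w_d)\neq0
\end{equation}
on a dense open subset of $X_d(\R)$.
\end{lem}

\begin{proof}
Start with any $(b,\kappa)\in\cU$. Let $\partial_bL$ be the derivative of $L$ with respect to $b$, and let $\widetilde P$ be the antiderivative of $P$ that vanishes at $0$. By Lemma \ref{low}, the linear functional $P\mapsto\partial_bL(\widetilde P)$ takes the value $2/3$ at $t^2-1\in\Lambda_d$. So there is a monic real $P\in\Lambda_d$ of degree $d$, as close to $P_d$ as we please, with $\partial_bL(\widetilde P)\neq0$. Its roots $t_j$ are real and distinct, and its weights $w_j$ are positive.

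Consider the $d+1$ equations
\[
\sum_{j=1}^dw_jt_j^i=L(t^i),\qquad1\leq i\leq d+1,
\]
in the unknowns $t_1,\ldots,t_d,b$. A linear relation between the rows of their Jacobian matrix corresponds to a polynomial $f$ with $\deg f\leq d+1$ and $f(0)=0$, such that $w_jf'(t_j)=0$ for all $j$ and $\partial_bL(f)=0$. Such an $f$ is a multiple of $\widetilde P$, and hence it is zero. By the implicit function theorem, every nearby choice of $\kappa$ and of weights with $\sum_j w_j=1$ is realised by some $b$ and some real rule exact to degree $d+1$.

Thus the points $(\rho,1-\rho,w_1,\ldots,w_d)$ fill an open subset of the affine space $\Sigma=0$, $z_1+z_2=1$. The polynomial $H$ does not vanish identically on this space. So \eqref{Hnonzero} holds for some $(b,\kappa)\in\cU$ and some rule.

This remains true when $(b,\kappa)$ is perturbed: keep the coefficients of $t^2,\ldots,t^d$ in the node polynomial, and solve for the other two. By Lemma \ref{start} we may therefore take $(b,\kappa)$ admissible with $1-2\kappa$ not a square. For $d\geq3$ the conclusion follows from the irreducibility of $X_d$. For $d=2$ it follows from the symmetry of $H$.
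\end{proof}

We can now prove Theorem \ref{main1}. Replacing $G$ by the product of its images under all permutations of the variables, we may assume that $G$ is symmetric. We may then also assume that $s\leq K/2$. Put $d=K-2$ and $h=K-s$, so that $d/2+1\leq h\leq d$. Write
\begin{equation}\label{GH}
G(z_1^2,\ldots,z_K^2)=\Sigma(z)^NH(z),
\end{equation}
where $N\geq0$ and $\Sigma$ does not divide $H$. Choose $(b,\kappa)$ by Lemma \ref{avoid}.

The functional $P\mapsto L(t^2P)$ is non-zero on $\Lambda_d$, by Lemma \ref{low} and the condition $e\neq1$. So $L(t^2P)\neq0$ on a dense open subset of $X_d(\R)$. The sign conditions in Lemma \ref{signs} are open, and the rational points are dense in $\cD_d$. Hence there is a rule with rational nodes, exact to degree $d+1$, which has $h$ positive and $d-h$ negative weights, and which satisfies \eqref{Hnonzero} and $L(t^2P)\neq0$. Its weights are rational by Lemma \ref{rule}.

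Take $Y=Y_m$ and $W=W_m$ from Lemma \ref{pell}, and put
\[
z=\left(\sqrt{U_+},\ \sqrt{U_-},\ w_1\sqrt{Y-t_1},\ \ldots,\ w_d\sqrt{Y-t_d}\right).
\]
By \eqref{error} and Lemma \ref{pell}, for large $m$ we have
\[
|\Sigma(z)|\asymp Y_m^{-d-3/2}=Y_m^{-K+1/2}.
\]
The numbers $z_j^2$ are rational with bounded denominators. So there is a fixed positive integer $M$ such that the numbers $a_j=M^2z_j^2$ are positive integers with $a_j\asymp Y_m$ for all large $m$. Then $M\Sigma(z)$ is a signed sum of the $\sqrt{a_j}$ with $2+d-h=s$ plus signs.

Since $z/\sqrt Y$ tends to $(\rho,1-\rho,w_1,\ldots,w_d)$, we have $H(z)\neq0$ for large $m$. Hence $G(a_1,\ldots,a_K)\neq0$ by \eqref{GH}. Finally, for a given large $n$, take the largest $m$ for which all $a_j\leq n$. As $Y_m\asymp\epsilon^m$, we have $Y_m\asymp n$. Reordering the $a_j$ completes the proof. \qed

\begin{rem}\label{smooth}
The points $(a_1:\cdots:a_K)$ constructed above converge to a point of $\cH$ with positive coordinates. This limit can be made a smooth point of $\cH$. It suffices to multiply $G$ by a form that vanishes on the singular locus of $\cH$ but not on all of $\cH$, and to apply \eqref{Hnonzero}.
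\end{rem}

\section{Proof of Theorem \ref{main2}}\label{sec2}
Take $b=\kappa=1/2$, which is admissible by Lemma \ref{start}. Then $q(Y)=Y/2+7/16$, so Lemma \ref{pell} gives
\begin{equation}\label{parab}
\Phi(Y)=\sqrt{U_+}+\sqrt{U_-},\qquad Y=2W^2-\frac78,\qquad U_\pm=\frac{W^2\pm W+1/16}{2},
\end{equation}
for every large $W$. No Pell equation is needed here, which leaves us free to use one to make a term integral. The functional $L$ is no longer positive, so we control the signs in another way.

\begin{lem}\label{alternate}
For every $d\geq2$ there is a point of $\cD_d$ with finite coordinates and $t_d>0$ such that
\[
w_1>0,\qquad(-1)^jw_j>0\quad(2\leq j\leq d),\qquad(-1)^{d-1}L(t^2P)>0.
\]
\end{lem}

\begin{proof}
For $d=2$ take $(-1,1)$. By Lemma \ref{low} the weights are $3/4$ and $1/4$, and $L(t^2P)=-3/20$.

Suppose that $x\in\cD_d$ has the stated properties, and put $E=L(t^2P)$. By Lemma \ref{dense}(b), for large $T>0$ there are points $(x_T,T)\in\cD_{d+1}$ with $x_T\to x$ as $T\to\infty$. Let $P_T$ be the monic polynomial whose roots are the coordinates of $x_T$, so that $P_T\to P$. The new rule is exact to degree $d+2$. Applying it to $t^2P_T$ gives
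\[
w_{d+1}T^2P_T(T)=L(t^2P_T),\qquad\text{so that}\qquad w_{d+1}\sim ET^{-d-2}.
\]
Thus $w_{d+1}$ has the sign of $E$, as required.

Moreover $w_{d+1}T^i\to0$ for $i<d$. The other weights solve the Vandermonde system
\[
\sum_{j=1}^dw_jt_j^i=L(t^i)-w_{d+1}T^i,\qquad0\leq i<d,
\]
so they tend to the weights of $x$. Finally $L(t^2(t-T)P_T)\sim-TE$. Any sufficiently large $T$ therefore completes the induction.
\end{proof}

Let $d=k-1$. The conditions of Lemma \ref{alternate} are open, so we may take the nodes, and hence the weights, to be rational. Put $c=7/16+t_d/2>0$, so that $Y-t_d=2(W^2-c)$.

Choose a positive integer $W_*$ such that $D=W_*^2-c$ is positive and not a rational square. Any large $W_*$ will do: if $c=c_1/c_2$ with positive integers $c_1,c_2$, then $c_2^2D=(c_2W_*)^2-c_1c_2$ lies strictly between consecutive squares. Let $\epsilon>1$ be a unit of norm $1$ in $\Q(\sqrt D)$, and define rationals $W_m,Z_m$ by
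\[
W_m+Z_m\sqrt D=(W_*+\sqrt D)\epsilon^m.
\]
They have bounded denominators and satisfy $W_m^2-c=DZ_m^2$. With $W=W_m$ in \eqref{parab} we have $Y\asymp\epsilon^{2m}$ and $Y-t_d=2DZ_m^2$.

Multiply \eqref{error} by $M\sqrt{2D}$, where $M$ is a fixed positive integer that clears all denominators. The term with $j=d$ becomes the integer $-2MDw_dZ_m$. The other $d+1=k$ terms become signed square roots of the positive integers
\[
2DM^2U_+,\qquad2DM^2U_-,\qquad2DM^2w_j^2(Y-t_j)\quad(1\leq j<d),
\]
each of which is $\asymp Y$. The plus signs come from $U_+$, from $U_-$, and from the odd $j$ with $3\leq j\leq k-2$. There are $\lceil k/2\rceil$ of them.

By \eqref{error}, the distance from this signed sum to the nearest integer is $\asymp Y^{-d-3/2}=Y^{-k-1/2}$. Choosing the largest $m$ for which all the radicands are at most $n$ proves Theorem \ref{main2}. \qed

\section{Proof of Theorem \ref{main3}}
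Take $b=0$ and $\kappa=2/19$, so that $e=19/4$ and $\Delta=15/19$. When $b=0$ the odd moments of $L$ vanish, and expanding $\Phi$ gives
\[
L(t^2)=1,\qquad L(t^4)=\frac{4e+1}{5},\qquad L(t^6)=\frac{16e^2+4e+1}{21}.
\]
For our value of $e$ these equal $1$, $4$ and $127/7$. The rule with nodes $-2,0,2$ and weights $1/8,3/4,1/8$ has the corresponding moments $1$, $4$ and $16$. It is therefore exact to degree $5$. Since $\binom{1/2}{6}=-21/1024$, we obtain
\[
\Phi(Y)-\frac{\sqrt{Y+2}+6\sqrt Y+\sqrt{Y-2}}{8}=-\frac{45}{1024}Y^{-11/2}+O(Y^{-15/2}).
\]
As $15/19$ is not a square, Lemma \ref{pell} gives rationals $Y_m\asymp\epsilon^m$ at which $\Phi$ is the sum of two square roots of rationals with bounded denominators. We clear denominators and choose $m$ in terms of $n$ as before. \qed

\end{document}
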